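# A short proof of the supermarket game theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Hajek proved that the stationary supermarket model with randomized sample sizes converges to a product-form mean-field model. They showed that the mean-field game has a Nash equilibrium, that it is unique when $\lambda^2\le 1/2$, and that it is an $\varepsilon$-equilibrium of every large finite system. We give a short, self-contained proof. The hard step, convergence of the stationary law, is reduced to one summation by parts. It uses no finite-time limit theorem, differential equation, mixing bound or concentration inequality. We also prove Xu and Hajek's uniqueness conjecture for two choices.

## 1. Statement

Fix $0<\lambda<1$ and an integer $D\ge1$. There are $N\ge D$ first-come first-served queues with unit-rate exponential servers. Customers arrive in a Poisson stream of rate $N\lambda$.

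A *strategy* is a probability law $\mu$ on $\{1,\dots,D\}$. Each customer draws $l$ from $\mu$, samples $l$ distinct queues uniformly, and joins a shortest sampled queue, breaking ties uniformly. Let $Q_i$ be the length of queue $i$, and let $X_k$ be the fraction of queues of length at least $k$. We suppress their dependence on $N$.

**The mean-field model.** Put
$$
f(x)=\lambda\sum_l\mu(l)x^l,\qquad r_0=1,\qquad r_k=f(r_{k-1}),\qquad \gamma_k=r_k-r_{k+1}.
$$
On $[0,1]$ the function $f$ is strictly increasing and $f(x)\le\lambda x$. Hence $0<r_k\le\lambda^k$, and $\gamma$ is a probability law with every $\gamma_k>0$.

Let $\Gamma$ be the path law of the birth–death chain with initial law $\gamma$, death rate $1$, and birth rates
$$
b_k=\frac{f(r_k)-f(r_{k+1})}{r_k-r_{k+1}}=\frac{\gamma_{k+1}}{\gamma_k}\le D .
$$
This chain is stationary, by detailed balance.

**The game.** Waiting costs $c>0$ per unit time, and each sample costs $c_s>0$. Suppose one customer samples $l$ queues while all others use $\mu$. Her costs in the stationary finite system and in the mean-field model are
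$$
C_N(l,\mu)=c\bigl(1+\mathbb E\min(Q_1,\dots,Q_l)\bigr)+c_sl,
\qquad
C(l,\mu)=c\sum_{k\ge0}r_k^{\,l}+c_sl .
$$
Both extend linearly to mixed strategies in the first argument. A strategy $\mu$ is a mean-field *Nash equilibrium* if $C(\mu,\mu)\le C(\nu,\mu)$ for all $\nu$.

For $1\le l<D$ and $0\le p\le1$, set
$$
V(l,\mu)=\sum_{k\ge1}r_k^{\,l}(1-r_k),\qquad \mu_{l+p}=(1-p)\delta_l+p\,\delta_{l+1}.
$$
The *local monotonicity condition* at $l$ is
$$
p\mapsto V(l,\mu_{l+p})\ \text{ is strictly decreasing on }[0,1].\tag{$M_l$}
$$

**Theorem 1 (Xu–Hajek [1]).** For each strategy $\mu$, the finite system is ergodic. Run it in stationarity and let $N\to\infty$.

**(a)** For each $k$, $X_k\to r_k$ in probability. For each $m$, the law of $(Q_1,\dots,Q_m)$ converges to $\gamma^{\otimes m}$.

**(b)** If $\mu$ is a Nash equilibrium and $\varepsilon>0$, then for all large $N$ we have $C_N(\mu,\mu)\le C_N(\nu,\mu)+\varepsilon$ for every $\nu$.

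**(c)** On each interval $[0,T]$, the joint path law of $Q_1,\dots,Q_m$ converges in total variation to $\Gamma^{\otimes m}$. The empirical law of the queue lengths converges to $\gamma$ in probability, uniformly on $[0,T]$.

**(d)** A Nash equilibrium exists. It is unique for all $c,c_s>0$ if and only if $(M_l)$ holds for every $1\le l<D$. This is the case when $\lambda^2\le1/2$.

**(e)** If $\tilde\mu\ne\mu$ stochastically dominates $\mu$, then $C(l,\tilde\mu)<C(l,\mu)$ for all $l$.

This collects Theorems 1–3 and 9–11 and Corollary 1 of [1]. There, the path convergence in (c) is stated as weak convergence. The side results of [1] on social optima, heterogeneous costs and a two-server example are not treated here.

We also prove the following.

**Theorem 2.** Condition $(M_1)$ holds for every $\lambda<1$. Consequently the Nash equilibrium is unique for all $\lambda<1$ when $D=2$, and for all $D$ when $\lambda^3\le2/3$.

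The case $D=2$ is conjectured in [1, §3.4]. For general $D$, the theorem extends the range of uniqueness from $\lambda\le0.707\ldots$ to $\lambda\le0.873\ldots$.

## 2. Previous proofs and what is new

The difficulty in Theorem 1 is part (a). The known approaches, mostly written for a fixed sample size, are as follows.

- **Interchange of limits.** This is the standard proof, developed by Vvedenskaya, Dobrushin and Karpelevich [2], Mitzenmacher [3] and Graham [4]. One proves convergence on finite time intervals to an infinite system of differential equations. One then proves that $r$ attracts its solutions, and finally exchanges the limits in $N$ and time. Xu and Hajek follow [4], using nonlinear martingale problems and Turner's coupling [5].
- **Convergence to stationarity, controlled as $N$ grows.** Luczak and McDiarmid [6, 7] prove rapid mixing, deduce concentration of measure, and obtain errors of order $1/N$ up to logarithms. Bramson, Lu and Prabhakar [8] combine monotonicity with finite-time independence and treat more general service laws.
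- **Stein's method.** Ying [9] and Gast [10] obtain rates from exponential stability of the differential equations and perturbation estimates for their flow.
- **Entropy.** Kalimulina [11] works directly in stationarity, at the critical load $1-1/N$ and with a fixed sample size. She estimates the drift of a weighted sum of smoothed entropies of the $X_k$.

The new step here is to let $N\to\infty$ first, in the balance equation of each single coordinate $X_k$. The limiting equation then holds for *discontinuous* test functions at no extra cost. We test it against $\operatorname{sgn}(x-r_k)$ and sum over $k$, and this identifies the limit. No smoothing or dissipation estimate is needed. The argument replaces Theorems 6–8 and Lemmas 11–13 of [1], together with the interchange of limits. Like [1], it gives no rate of convergence.

The test function has clear antecedents. It is the derivative of the $\ell^1$ distance to $r$, weighted versions of which Mitzenmacher [3] used for the differential equations. It is also Kruzhkov's device for conservation laws [12]. Summing one-coordinate tests in stationarity was suggested by [11].

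For (d), we reorganize Lemmas 4–6 of [1] around one real function. This removes Kakutani's theorem and the case analysis for uniqueness. Part (e) is proved as in [1].

We use only textbook facts. The main ones are the following, where $G$ is the generator of an irreducible countable-state chain with bounded jump rates and finitely many jumps from each state.

- If $H\ge0$ and $GH\le-1$ outside a finite set, then the chain is ergodic (Foster's criterion). In stationarity, $\mathbb E\,GH=0$ for every bounded $H$.
- Every sequence of probability laws on a compact metric space has a weakly convergent subsequence.
- A finite signed measure on $[0,1]$ that integrates every continuous function to zero is the zero measure.

## 3. The stationary limit: parts (a) and (b)

### Step 1. Ergodicity, balance and tails

The chain is irreducible: arrivals can raise all queues above any level, and departures can then produce any lower state. An arrival joins a queue no longer than a uniformly chosen member of her sample. Therefore
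$$
G\sum_iq_i^2\le\sum_i\bigl(\lambda(2q_i+1)-2q_i+1\bigr)\le2N-2(1-\lambda)\sum_iq_i .
$$
By Foster's criterion the chain is ergodic. Its stationary law is unique, and hence exchangeable.

Let $f_N(j/N)$ be $\lambda$ times the probability that the whole sample lies in a given set of $j$ queues. Then $f_N(x)\le\lambda x$. Also $|f_N-f|\le D^2/N$, because $D$ independent uniform picks contain a repeat with probability at most $D^2/N$.

For $k\ge1$, the coordinate $X_k$ rises by $1/N$ at rate $N(f_N(X_{k-1})-f_N(X_k))$. It falls by $1/N$ at rate $N(X_k-X_{k+1})$. So for every $\Phi\in C^1(\mathbb R)$, stationarity gives
$$
\begin{aligned}
&\mathbb E\Bigl[\bigl(f_N(X_{k-1})-f_N(X_k)\bigr)\,N\bigl(\Phi(X_k+\tfrac1N)-\Phi(X_k)\bigr)\Bigr]\\
&\qquad=\mathbb E\Bigl[(X_k-X_{k+1})\,N\bigl(\Phi(X_k)-\Phi(X_k-\tfrac1N)\bigr)\Bigr].
\end{aligned}\tag{1}
$$

Taking $\Phi(x)=x$ shows that $\mathbb E[f_N(X_{k-1})-X_k]$ does not depend on $k$. It tends to $0$ as $k\to\infty$ by bounded convergence, so it equals $0$. Thus $\mathbb EX_k\le\lambda\,\mathbb EX_{k-1}$, and
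$$
\mathbb P(Q_1\ge k)=\mathbb EX_k\le\lambda^k.\tag{2}
$$

### Step 2. Identifying the limit

The space $[0,1]^{\mathbb N}$ is compact. To prove that $X_k\to r_k$ in probability, it therefore suffices to show that every subsequential limit in law $(\xi_k)$ of $(X_k)$ equals $(r_k)$ almost surely. Put
$$
J_k=f(\xi_{k-1})-\xi_k .
$$
We have $\xi_0=1$, and (2) gives $\mathbb E|J_k|\le2\lambda^k$.

The difference quotients in (1) converge uniformly on $[0,1]$ to $\varphi=\Phi'$. Passing to the limit gives
$$
\mathbb E\bigl[\varphi(\xi_k)(J_k-J_{k+1})\bigr]=0\qquad(k\ge1)\tag{3}
$$
for every continuous $\varphi$. So the signed measure $B\mapsto\mathbb E[\mathbf 1_B(\xi_k)(J_k-J_{k+1})]$ is zero. Hence **(3) holds for every bounded Borel function $\varphi$.**

Let $\sigma_k=\operatorname{sgn}(\xi_k-r_k)$, with $\operatorname{sgn}0=0$. In particular $\sigma_0=0$. Take $\varphi(\xi_k)=\sigma_k$ in (3), add over $k=1,\dots,K$, and sum by parts:
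$$
\sum_{k=1}^K\mathbb E\bigl[(\sigma_{k-1}-\sigma_k)J_k\bigr]=-\mathbb E[\sigma_KJ_{K+1}]\le2\lambda^{K+1}.\tag{4}
$$

Put $a=f(\xi_{k-1})-r_k$ and $b=\xi_k-r_k$. Since $f$ is strictly increasing and $r_k=f(r_{k-1})$, we have $\operatorname{sgn}a=\sigma_{k-1}$. Therefore
$$
(\sigma_{k-1}-\sigma_k)J_k=(\operatorname{sgn}a-\operatorname{sgn}b)(a-b)\ge0,
$$
and the inequality is strict unless $\sigma_{k-1}=\sigma_k$.

Letting $K\to\infty$ in (4) shows that every term of the sum vanishes. Thus $\sigma_k=\sigma_{k-1}=\dots=\sigma_0=0$ almost surely. That is, $\xi_k=r_k$ for all $k$.

### Step 3. Independence and costs

With probability at least $1-m^2/N$, a list of $m$ independent uniform indices has no repeat. By exchangeability and Step 2,
$$
\mathbb P(Q_1\ge k_1,\dots,Q_m\ge k_m)=\mathbb E[X_{k_1}\cdots X_{k_m}]+O(m^2/N)\longrightarrow r_{k_1}\cdots r_{k_m}.
$$
This proves (a). Since the state space is countable, the convergence also holds in total variation.

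By (2) and dominated convergence,
$$
1+\mathbb E\min(Q_1,\dots,Q_l)=\sum_{k\ge0}\mathbb P(Q_1\ge k,\dots,Q_l\ge k)\longrightarrow\sum_{k\ge0}r_k^{\,l}.
$$
Hence $\eta_N=\max_l|C_N(l,\mu)-C(l,\mu)|\to0$. If $\mu$ is a Nash equilibrium, then $C_N(\mu,\mu)\le C_N(\nu,\mu)+2\eta_N$ for every $\nu$. This proves (b). ∎

## 4. Paths: part (c)

Queues of equal length receive arrivals at equal rates. So when $Q_i=k$, the arrival rate at queue $i$ is
$$
a_i(Q)=\frac{f_N(X_k)-f_N(X_{k+1})}{X_k-X_{k+1}}.
$$
It is at most $D$, since queue $i$ is sampled at rate at most $\lambda D$. For fixed $k$ the ratio tends to $b_k$ in probability, by (a) and because $\gamma_k>0$. Together with (2), this gives
$$
\theta_N:=\mathbb E\,|a_1(Q)-b_{Q_1}|\longrightarrow0 .
$$

By (a), we can couple a stationary $Q(0)$ with $(Z_1(0),\dots,Z_m(0))\sim\gamma^{\otimes m}$ so that the first $m$ coordinates agree with probability $1-o(1)$. Independently, give each index $i$ a rate-one departure clock and a unit-intensity Poisson process on $(0,\infty)\times[0,D]$. Run the processes by these rules:

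- A point $(t,v)$ raises $Q_i$ by one if $v\le a_i(Q(t-))$.
- The same point raises $Z_i$ by one if $v\le b_{Z_i(t-)}$.
- The departure clock lowers each of $Q_i$ and $Z_i$ by one, if it is positive.

Then $Q$ is the stationary system, and $Z_1,\dots,Z_m$ are independent with law $\Gamma$. After initial agreement, a first disagreement requires a point $(t,v)$ of some index $i\le m$ with $v$ between $a_i(Q(t-))$ and $b_{Q_i(t-)}$. By stationarity, the expected number of such points up to time $T$ is $mT\theta_N\to0$. This proves the first assertion.

For the second, cover $[0,T]$ by finitely many intervals of length $\tau$. At their endpoints $X_k\to r_k$ in probability, by (a). The number of jumps in each interval is dominated by a Poisson variable of mean $2N\tau$. So, with probability tending to one, $X_k$ varies by at most $3\tau$ on each interval. Since $\tau$ is arbitrary,
$$
\sup_{t\le T}|X_k(t)-r_k|\to0\quad\text{in probability}.
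$$
For every $K$, the $\ell^1$ distance from the empirical law at time $t$ to $\gamma$ is at most $2\sum_{k\le K}|X_k(t)-r_k|+2r_K$. Let $N\to\infty$ and then $K\to\infty$. ∎

*Remark.* In [1], $\Gamma$ is described as the unique solution, started from $\gamma$, of a nonlinear martingale problem. That problem asks for a birth–death chain with death rate $1$ whose birth rates are given by the formula for $b_k$, with its own tail probabilities $x_k(t)$ in place of $r_k$. Our $\Gamma$ is a solution because it is stationary. The tails of any solution satisfy
$$
\dot x_k=f(x_{k-1})-f(x_k)-x_k+x_{k+1}.
$$
The right side vanishes at $r$ and is Lipschitz in the supremum norm. Gronwall's inequality gives $x(t)\equiv r$, so the solution is $\Gamma$. The two descriptions therefore agree.

## 5. The game: parts (d) and (e)

If $\tilde\mu\ne\mu$ stochastically dominates $\mu$, then $\tilde f<f$ on $(0,1)$. By induction,
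$$
\tilde r_1=r_1=\lambda,\qquad \tilde r_k<r_k\quad(k\ge2).\tag{5}
$$
This proves (e).

**Reduction to one function.** Put $\kappa=c_s/c$, $V(0,\mu)=\infty$ and $V(D,\mu)=0$. Then $V(l,\mu)$ is strictly decreasing in $l$, and
$$
C(l+1,\mu)-C(l,\mu)=c\bigl(\kappa-V(l,\mu)\bigr)\qquad(1\le l<D).
$$
So $l$ is a best reply to $\mu$ exactly when $V(l,\mu)\le\kappa\le V(l-1,\mu)$. The best replies form one integer or two consecutive integers. An equilibrium is a strategy supported on its own best replies, so it has the form $\mu_s$ with $s\in[1,D]$.

Define $g(s)=V(\lfloor s\rfloor,\mu_s)$, and set $g(1-)=\infty$. Each $r_k$ is continuous in $s$, and the series for $V$ converges uniformly. Hence $g$ is right-continuous, with left limits
$$
g(s-)=V(\lceil s\rceil-1,\mu_s)\ge g(s).
$$
Also $g>0$ on $[1,D)$ and $g(D)=0$. The best-reply criterion becomes
$$
\mu_s\text{ is an equilibrium}\iff g(s)\le\kappa\le g(s-).\tag{6}
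$$

**Existence.** Suppose $g(t-)\ge\kappa$, and let
$$
t^*=\min\{s\in[t,D]:g(s)\le\kappa\}.
$$
The minimum exists because $g$ is right-continuous and $g(D)=0$. We have $g(t^*-)\ge\kappa$, by hypothesis if $t^*=t$ and by minimality otherwise. So $t^*$ satisfies (6). Taking $t=1$ gives an equilibrium.

**Uniqueness.** The function $g$ jumps only at integers, and only downward. So the conditions $(M_l)$ all hold if and only if $g$ is strictly decreasing.

If $g$ is strictly decreasing and $s<t$, then $g(s)>g(t-)$. Hence $s$ and $t$ cannot both satisfy (6).

Otherwise, choose $s<t$ with $g(s)\le g(t)$, and take $\kappa=g(s)>0$. Then $s$ satisfies (6). Since $g(t-)\ge\kappa$, so does $t^*\ge t>s$. This gives two equilibria.

**A sufficient condition.** Let $s\in[l,l+1]$ and $k\ge2$. Then $r_k\le r_2\le\lambda^{l+1}$. By (5), $r_k$ is strictly decreasing in $s$, while $r_1$ is constant. The function $x^l(1-x)$ is strictly increasing on $[0,l/(l+1)]$. Comparing the series for $V$ term by term gives
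$$
\lambda^{l+1}\le\frac l{l+1}\quad\Longrightarrow\quad(M_l).\tag{7}
$$
If $\lambda^2\le1/2$, this applies to every $l\ge1$. The proof of Theorem 1 is complete. ∎

## 6. Proof of Theorem 2

Let $h(x)=x(1-x)$. For the strategy $\mu_{1+p}$, the map $f$ is
$$
f_p(x)=\lambda\bigl(x-p\,h(x)\bigr).
$$
Fix $0\le p'<p\le1$. Write $f_p^{\circ k}$ for the $k$th iterate, and define on $[0,1]$
$$
S(x)=\sum_{k\ge0}f_p^{\circ k}(x),\qquad F(x)=\sum_{k\ge0}h\bigl(f_p^{\circ k}(x)\bigr).
$$
Then $0\le F(x)\le S(x)\le x/(1-\lambda)$ and $F(1)=V(1,\mu_{1+p})$. Summing the formula for $f_p$ along an orbit gives
$$
\lambda p\,F(x)=x-(1-\lambda)S(x).
$$
All iterates of $f_p$ are convex, and $f_p$ is strictly convex. So $S$ is strictly convex and $F$ is strictly concave.

The identity $F=h+F\circ f_p$ gives $F(1)=F(\lambda)$. By strict concavity, $F$ is therefore strictly increasing on $[0,\lambda]$.

Now let $y_k=f_{p'}^{\circ k}(1)$. We have $f_p(y_k)\le y_{k+1}\le\lambda$, and the first inequality is strict for $k\ge1$. Thus
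$$
F(y_k)=h(y_k)+F\bigl(f_p(y_k)\bigr)\le h(y_k)+F(y_{k+1}),
$$
strictly for $k\ge1$. Sum over $k\ge0$ and use $F(y_k)\to0$:
$$
V(1,\mu_{1+p})=F(1)<\sum_{k\ge0}h(y_k)=V(1,\mu_{1+p'}).
$$
This is $(M_1)$, which is the only condition when $D=2$. If $\lambda^3\le2/3$, then (7) gives $(M_l)$ for all $l\ge2$ as well. Theorem 1(d) now gives both uniqueness statements. ∎
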